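\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\Drel}{\mathrel{\mathcal D}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\set}[1]{\{\,#1\,\}}

\begin{document}

\title{Enumeration and Paranormality in Skew Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covering pairs of $\DD$-classes are used to find an asymptotic formula for the number of skew lattices of order $n$. This number is $6^{n^2/36+o(n^2)}$, and almost every finite skew lattice is a distributive, cancellative skew chain. The exponent of growth of every variety of skew lattices is determined; it vanishes exactly for the order-closed varieties. The problem of Kinyon and Leech on paranormal skew lattices is also solved: these form the join of the varieties of normal and conormal skew lattices.
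\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

There are $2^{\Theta(n^{3/2})}$ lattices of order $n$, by results of Klotz and Lucht \cite{KLu} and of Kleitman and Winston \cite{KW}. Very few of them are distributive, since the number of distributive lattices grows only exponentially \cite{EHR}. For partially ordered sets, Kleitman and Rothschild \cite{KR} obtained an asymptotic formula by describing the structure of almost all of them.

The same questions can be asked of \emph{skew lattices}. These are algebras $(S;\wedge,\vee)$ in which both operations are associative and idempotent, and
\begin{equation}\label{abs}
x\wedge(x\vee y)=(y\vee x)\wedge x=x=x\vee(x\wedge y)=(y\wedge x)\vee x.
\end{equation}
A skew lattice is \emph{distributive} if it satisfies
\begin{equation}\label{dist}
x\wedge(y\vee z)\wedge x=(x\wedge y\wedge x)\vee(x\wedge z\wedge x)
\end{equation}
and the dual identity. It is \emph{cancellative} if, for each $x$, both maps $y\mapsto(x\wedge y,x\vee y)$ and $y\mapsto(y\wedge x,y\vee x)$ are injective.

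Let $s(n)$ be the number of isomorphism types of skew lattices of order $n$. Counting results for the cosets within one skew lattice are known (see \cite{PC}), but we know of no earlier asymptotic estimate for $s(n)$ beyond the lower bound supplied by lattices. Write $n=3m+r$ with $r\in\{0,1,2\}$. Our main result, Theorem \ref{main}, is that
\begin{equation}\label{formula}
s(n)\sim\frac{2\kappa_r\theta_m}{\pi m}\Bigl(\frac{e}{3m}\Bigr)^{m}6^{m^2/4},
\qquad(\kappa_0,\kappa_1,\kappa_2)=(1,2,7),\qquad
\theta_m=\sum_{j\in\mathbb Z+m/2}6^{-j^2}.
\end{equation}
The theorem also describes almost all finite skew lattices. In contrast with lattices, almost all are distributive and cancellative.

Two lemmas in the proof adapt observations of Kinyon, Leech and Pita Costa \cite{KLP}. They analyzed \eqref{dist} through the \emph{midpoints} of a skew chain $A>B>C$, the elements of $B$ lying between given elements of $A$ and $C$, and through a condition on meet classes. Here these lemmas help to show that a finite skew lattice is determined by its covering pairs of $\DD$-classes, and that a large, typical covering pair can interact only trivially with the rest of the algebra.

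Midpoints also settle a problem posed by Kinyon and Leech \cite[Section 4]{KL} and restated as open in Leech's monograph \cite[Section 5.4]{Le20}. A skew lattice is \emph{paranormal} if it is order-closed and its midpoints are unique. \emph{Is the variety of paranormal skew lattices the join of the varieties of normal and conormal skew lattices?} The monograph adds symmetric and distributive versions of the question. It also asks whether order-closed primitive algebras generate the variety of distributive, symmetric, paranormal skew lattices. All these questions have the answer yes (Theorem \ref{para} and Corollary \ref{paracor}).

Section \ref{background} collects definitions and known facts. In Section \ref{covers} we study covering pairs by means of midpoints, and in Section \ref{almost} we prove \eqref{formula}. Paranormal skew lattices are treated in Section \ref{paranormal}. Section \ref{growth} joins the two subjects. Every variety has $2^{(c+o(1))n^2}$ members of order at most $n$, for a constant $c$ that we describe, and $c=0$ precisely when the variety is order-closed (Theorem \ref{speed}).

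\section{Background}
\label{background}

The facts in this section that carry no other reference are due to Leech \cite{Le89,Le93}; see also \cite[Chapter 2]{Le20}. To \emph{dualize} is to exchange $\wedge$ and $\vee$. Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

A skew lattice $\mathbf S$ carries a \emph{natural preorder} and a \emph{natural partial order}:
\[
x\succeq y\iff y\wedge x\wedge y=y,\qquad\quad
x\geq y\iff x\wedge y=y\wedge x=y\iff x\vee y=y\vee x=x.
\]
Always $x\wedge y\wedge x\leq x\leq x\vee y\vee x$. The equivalence $\DD$ induced by $\succeq$ is a congruence, and $\mathbf S/\DD$ is a lattice. By a \emph{class} we mean a $\DD$-class. Each class is an antichain under $\geq$ and is a \emph{rectangular} subalgebra, in that it satisfies $x\wedge y\wedge z=x\wedge z$ and $x\vee y=y\wedge x$. If $\mathbf S/\DD$ is a chain, $\mathbf S$ is a \emph{skew chain}; if there are exactly two classes, $\mathbf S$ is \emph{primitive}. Every skew lattice satisfies the \emph{regularity} law
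\begin{equation}\label{reg}
x\wedge y\wedge x\wedge z\wedge x=x\wedge y\wedge z\wedge x
\end{equation}
and its dual.

The congruences $\RR,\LL\subseteq\DD$ are defined by
\[
x\mathrel{\RR}y\iff(x\wedge y=y\text{ and }y\wedge x=x),\qquad
x\mathrel{\LL}y\iff(x\wedge y=x\text{ and }y\wedge x=y).
\]
They determine the operations within each class. One calls $\mathbf S$ \emph{left-handed} if $\DD=\LL$ and \emph{right-handed} if $\DD=\RR$. In the left-handed case
\begin{equation}\label{LH}
x\wedge y\wedge x=x\wedge y\leq x\qquad\text{and}\qquad y\vee x\vee y=x\vee y\geq y.
\end{equation}
Every $\mathbf S$ is the fibered product over $\mathbf S/\DD$ of its left-handed factor $\mathbf S/\RR$ and its right-handed factor $\mathbf S/\LL$. The partial order of this product is componentwise.

Let $A>B$ be classes. The \emph{images} of $a\in A$ in $B$ are the elements of $B$ below $a$, and dually. The \emph{$A$-cosets} $\set{a\wedge b\wedge a\mid a\in A}$, for $b\in B$, partition $B$. The dually defined \emph{$B$-cosets} partition $A$. Between any $B$-coset in $A$ and any $A$-coset in $B$, the relation $>$ is a bijection. Hence all these cosets have one size $\omega(A,B)$, and in the finite case each $a\in A$ has $|B|/\omega(A,B)$ images in $B$. The image of $a$ in the coset of $b$ is $a\wedge b\wedge a$. Since
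\[
a\wedge b=(a\wedge b\wedge a)\wedge b\qquad\text{and}\qquad b\wedge a=b\wedge(a\wedge b\wedge a),
\]
and dually, the subalgebra $A\cup B$ is determined by its two rectangular classes, its cosets and its partial order.

The bijections between cosets can be chosen freely. Let $M=(g_{ij})$ be a $p\times q$ matrix of permutations of a nonempty set $K$. There is a left-handed primitive skew lattice $\mathbf P_L(M)$ whose upper class $A$ is a copy of $[p]\times K$ and whose lower class $B$ is a copy of $[q]\times K$. Its operations on $a=(i,x)\in A$ and $b=(j,y)\in B$ are
\begin{equation}\label{matrix}
a\wedge b=(j,g_{ij}x)\in B,\qquad a\vee b=(i,g_{ij}^{-1}y)\in A,\qquad b\wedge a=b,\qquad b\vee a=a.
\end{equation}
Its cosets are the sets $\{i\}\times K$, and $a>b$ iff $y=g_{ij}x$. Every left-handed primitive skew lattice with finitely many cosets has this form, and submatrices give subalgebras. The right-handed version is written $\mathbf P_R(M)$.

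The \emph{ordinal sum} $\mathbf U\oplus\mathbf V$ is the skew lattice on the disjoint union of $U$ and $V$ in which $u<v$ for all $u\in U$ and $v\in V$. We allow empty summands. Note that $\omega(A,B)=1$ iff $A\cup B=B\oplus A$.

If $a>b>c$ and $b$ lies in the class $B$, then $b$ is a \emph{midpoint} of $a$ and $c$ in $B$. By \cite[Theorem 4.2]{KL}, a skew lattice is \emph{strictly categorical} iff midpoints are unique:
\begin{equation}\label{strict}
a\geq b\geq c,\quad a\geq b'\geq c\quad\text{and}\quad b\Drel b'\quad\text{imply}\quad b=b'.
\end{equation}
This may be taken as the definition. Primitive skew lattices are strictly categorical. Skew chains are \emph{symmetric}, that is, $x\wedge y=y\wedge x$ iff $x\vee y=y\vee x$. If $\mathbf S$ is distributive or cancellative, then $\mathbf S/\DD$ is distributive. We use two results of \cite{KLP}, numbered as in its arXiv version.

\begin{theorem}[\cite{KLP}, Theorems 4.6 and 5.1]\label{KLPthm}
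\leavevmode
\begin{itemize}
\item[(i)] A skew chain $A>B>C$ is distributive iff $a\wedge(c\vee b\vee c)\wedge a=c\vee(a\wedge b\wedge a)\vee c$ whenever $a\in A$, $b\in B$, $c\in C$ and $a>c$.
\item[(ii)] If $\mathbf S$ is strictly categorical and $\mathbf S/\DD$ is distributive, then $\mathbf S$ is distributive. If $\mathbf S$ is also symmetric, it is cancellative.
\end{itemize}
\end{theorem}

\section{Midpoints and Covering Pairs}
\label{covers}

Throughout this section $\mathbf S$ is a skew lattice of finite order $n$. A \emph{covering pair} $(A,B)$ consists of classes such that $A$ covers $B$ in $\mathbf S/\DD$. The first lemma is a form of the midpoint construction of \cite[Lemma 4.1]{KLP}. The second is the meet-class condition of \cite[Section 5]{KLP}.

\begin{lemma}\label{mid}
Let $T>A>B$ be classes, and let $t\in T$, $a\in A$ and $b\in B$ with $a>b$. Put $a'=t\wedge a\wedge t$. Then
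\[
t>a'>a'\wedge b\wedge a'=t\wedge b\wedge t,
\]
so that $a'$ is a midpoint of $t$ and $t\wedge b\wedge t$. In particular, $\omega(T,B)$ divides $\omega(A,B)$.
\end{lemma}

\begin{proof}
By \eqref{reg}, $a'\wedge b\wedge a'=t\wedge a\wedge b\wedge a\wedge t=t\wedge b\wedge t$. The inequalities are immediate. Every $b\in B$ lies below some $a\in A$, so the equation shows that each $T$-coset in $B$ lies within an $A$-coset.
\end{proof}

\begin{lemma}\label{MCC}
Let $X$ and $Y$ be classes with meet $Z$. If $x\in X$, $y\in Y$, $z\in Z$ and $z\leq y$, then $x\wedge z\wedge x=x\wedge y\wedge x$. Thus when $X,Y>Z$, all images of $y$ in $Z$ lie in one $X$-coset.
\end{lemma}

\begin{proof}
As $Z$ is rectangular, $x\wedge z\wedge x=(x\wedge y)\wedge z\wedge(y\wedge x)=(x\wedge y)\wedge(y\wedge x)$.
\end{proof}

Leech \cite{Le93} showed that a skew lattice is determined by its primitive subalgebras. Midpoints allow us to keep only those on covering pairs.

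\begin{proposition}\label{determined}
The operations of $\mathbf S$ are determined by its classes, the ordering of its classes, and the operations on each class and on the union of each covering pair.
\end{proposition}

\begin{proof}
We first recover $t\wedge b\wedge t$ for $t\in T$, $b\in B$ and $T>B$, by induction on the length of the interval from $B$ to $T$. For covering pairs it is given. Otherwise choose a class $A$ with $T>A>B$. By induction we can find $a\in A$ with $a\wedge b\wedge a=b$, that is, with $a>b$. We can then compute $a'=t\wedge a\wedge t$ and $a'\wedge b\wedge a'$. The latter is $t\wedge b\wedge t$ by Lemma \ref{mid}. In particular, the partial order is determined.

Now let $x$ and $y$ be arbitrary. Lemma \ref{MCC} yields $x\wedge y\wedge x$ and $y\wedge x\wedge y$. These lie in one class, and their meet is $x\wedge y$. Joins are recovered dually.
\end{proof}

\begin{lemma}\label{sparse}
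With sums taken over all covering pairs $(A,B)$,
\[
\sum|A|\,|B|\leq n^2/4\qquad\text{and}\qquad\sum(|A|+|B|)\leq2(n+n^{3/2}).
\]
\end{lemma}

\begin{proof}
Join two elements of $S$ by an edge if the class of one covers the class of the other. This graph has no triangles, so Mantel's theorem gives the first bound.

Let $d_A$ be the number of classes covered by $A$. If $B$ and $B'$ are two of them, then $A$ is their join. Given $a\in A$ with images $b\in B$ and $b'\in B'$, the element $b\vee b'$ lies in $A$ and is $\leq a$, so it equals $a$. Hence $|A|\leq|B||B'|$. Since $B$ and $B'$ determine $A$, we get $\sum_A|A|d_A(d_A-1)\leq n^2$. By the Cauchy--Schwarz inequality,
\[
\sum_{d_A\geq1}|A|(d_A-1)\leq n^{1/2}\Bigl(\sum_{d_A\geq1}|A|(d_A-1)^2\Bigr)^{1/2}\leq n^{3/2}.
\]
Thus $\sum_A|A|d_A\leq n+n^{3/2}$. Adding the dual inequality gives the second bound.
\end{proof}

Given classes $A>B$, two distinct elements of $A$ are \emph{twins} if they have the same images in $B$. Twins in $B$ are defined dually. The \emph{twin partitions} of $A$ and $B$ group together elements with the same images. For a skew lattice on the set $[n]$, its \emph{outline} consists of
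\begin{itemize}
\item[(a)] the partitions given by $\DD$, $\RR$ and $\LL$;
\item[(b)] the list of covering pairs;
\item[(c)] for each covering pair $(A,B)$, the coset partitions and twin partitions of $A$ and $B$.
\end{itemize}

\begin{corollary}\label{outline}
Skew lattices on $[n]$ have at most $2^{O(n^{3/2}\log n)}$ different outlines. Each such skew lattice is determined by its outline and the partial orders on its covering pairs.
\end{corollary}

\begin{proof}
There are at most $n^{3n}$ choices for (a). By Lemma \ref{sparse} there are at most $n+n^{3/2}$ covering pairs, and each can be named by two elements of $[n]$. Each covering pair allows at most $n^{2(|A|+|B|)}$ choices in (c), and Lemma \ref{sparse} bounds the product of these numbers. The second assertion follows from Proposition \ref{determined}.
\end{proof}

Call a covering pair $(A,B)$ \emph{sharp} if $\omega(A,B)=3$ and each of $A$ and $B$ contains an element without a twin. Sharpness can be read from the outline. It severely restricts the neighboring classes.

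\begin{proposition}\label{rigid}
Let $(A,B)$ be a sharp pair. Then the following statements and their duals hold.
\begin{itemize}
\item[(i)] If $T>A$, then $\omega(T,A)$ is $1$ or $|A|$.
\item[(ii)] If $X\neq A$ covers $B$, then $\omega(X,B)\geq|B|/3$.
\item[(iii)] The subalgebra $A\cup B$ is left-handed or right-handed.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $a_0\in A$ have no twin. By Lemma \ref{mid}, $\omega(T,B)$ is $1$ or $3$.

Suppose it is $1$, so that $t\wedge b\wedge t=b$ for all $t\in T$ and $b\in B$. If $a\in A$ and $a>b$, then Lemma \ref{mid} makes $t\wedge a\wedge t$ a midpoint of $t$ and $b$ for every $t$. Thus the entire $T$-coset of $a$ lies above $b$. It follows that the members of a $T$-coset in $A$ have the same images in $B$. The coset of $a_0$ is therefore a singleton, and $\omega(T,A)=1$.

Suppose instead that $\omega(T,B)=3$, and choose $t\in T$ above $a_0$. Let $a$ be any image of $t$ in $A$. The $|B|/3$ images of $a$ in $B$ are among the $|B|/3$ images of $t$ in $B$, so the two sets coincide. Hence $a$ has the same images as $a_0$, and $a=a_0$. As $t$ has only one image in $A$, we get $\omega(T,A)=|A|$.

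(ii) The meet of $X$ and $A$ is $B$. By Lemma \ref{MCC}, the $|B|/\omega(X,B)$ images in $B$ of an element of $X$ lie in one $A$-coset, which has three elements.

(iii) Write $A=A_1\times A_2$ and $B=B_1\times B_2$, using the two factors of $A\cup B$. Counting images gives $3=\omega(A_1,B_1)\,\omega(A_2,B_2)$. Say $\omega(A_2,B_2)=1$. Then distinct elements of $A$ with the same first coordinate are twins, which forces $|A_2|=1$. Likewise $|B_2|=1$, so $A\cup B$ is isomorphic to its first factor.
\end{proof}

\section{Almost All Skew Lattices}
\label{almost}

Put $\gamma_k=(\log k!)/k^2$, and let
\[
\gamma=\gamma_3=\frac{\log6}{9},\qquad\beta=\gamma_4=\frac{\log24}{16}.
\]
Then $0.28<\beta<\gamma$, the second inequality being equivalent to $2^{11}<3^7$. Moreover $\gamma_k\leq\beta$ for all $k\neq3$. Indeed $\gamma_1=0$ and $\gamma_2=1/4$, while for $k\geq4$ the claim follows by induction from $\log(k+1)\leq0.28\,(2k+1)$. This is why cosets of size three prevail.

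\begin{lemma}\label{entropy}
Given an outline, the number of possible partial orders on a covering pair $(A,B)$ is at most $2^{\gamma|A||B|}$. If the pair is not sharp, it is at most $2^{\beta|A||B|}$.
\end{lemma}

\begin{proof}
If $\omega(A,B)=k$, the order consists of $|A||B|/k^2$ bijections between $k$-element sets. There are thus at most $2^{\gamma_k|A||B|}$ choices. It remains to treat the case where $k=3$ and, say, every element of $A$ has a twin. The twin partition of $A$ then has at most $|A|/2$ blocks, and each block has one of $3^{|B|/3}$ sets of images. This allows at most $3^{|A||B|/6}$ choices, and $(\log3)/6<0.28$.
\end{proof}

Call a skew lattice of order $n$ \emph{concentrated} if it has a sharp pair $(A,B)$ with $\sqrt{|A||B|}>n/2-n^{2/3}$.

\begin{proposition}\label{stability}
There is an $\varepsilon>0$ such that, for large $n$, at most $2^{\gamma n^2/4-\varepsilon n^{5/3}}$ skew lattices on $[n]$ are not concentrated.
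\end{proposition}

\begin{proof}
Fix the outline of such a skew lattice, and suppose that two sharp pairs share a class $X$. If $X$ is the upper class of one and the lower class of the other, then $|X|=3$ by Proposition \ref{rigid}(i). Otherwise $|X|\leq9$ by Proposition \ref{rigid}(ii) or its dual. So the sharp pairs in which both classes have more than nine elements are pairwise disjoint. Each of them satisfies
\[
|A||B|\leq(n/2-n^{2/3})\sqrt{|A||B|}\leq(n/2-n^{2/3})\,\frac{|A|+|B|}{2}.
\]
Every other sharp pair satisfies $|A||B|\leq9(|A|+|B|)$. By Lemma \ref{sparse}, the sum $E$ of $|A||B|$ over all sharp pairs therefore obeys
\[
E\leq n^2/4-n^{5/3}/2+O(n^{3/2}).
\]
By Lemmas \ref{sparse} and \ref{entropy}, at most $2^{\beta n^2/4+(\gamma-\beta)E}$ skew lattices have the given outline. Corollary \ref{outline} now gives the result with $\varepsilon=(\gamma-\beta)/4$.
\end{proof}

Let $f(m)$ be the number of isomorphism types of left-handed primitive skew lattices of order $3m$ whose cosets have size three.

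\begin{lemma}\label{primitive}
With $\theta_m$ as in \eqref{formula}, we have $\displaystyle f(m)\sim\frac{\theta_m}{\pi m}\Bigl(\frac{e}{3m}\Bigr)^m6^{m^2/4}$.
\end{lemma}

\begin{proof}
Fix $p,q\geq1$ with $p+q=m$. The types with $p$ upper and $q$ lower cosets are the orbits of the group $\Gamma=(\Sym_3\wr\Sym_p)\times(\Sym_3\wr\Sym_q)$ on the $6^{pq}$ matrices of size $p\times q$ over $\Sym_3$. This group has order $6^mp!\,q!$.

Assume first that $p,q\geq m/3$. Let $g\in\Gamma$ move points in exactly $u\geq1$ of the $m$ cosets. There are at most $m^u(3u)!\leq(3m)^{4u}$ such elements $g$. The rows and columns belonging to these $u$ cosets contain at least $um/6$ positions, and $g$ permutes these positions. We bound the probability that a uniformly random matrix is fixed by $g$.

On a cycle of $l\geq2$ positions, one entry determines the others. This gives a factor of at most $6^{1-l}\leq2^{-l}$. On a cycle of length one, the entry $\varphi$ must satisfy $\varphi\alpha=\alpha'\varphi$ for given $\alpha,\alpha'\in\Sym_3$, not both trivial. There are at most three solutions, which gives a factor of at most $1/2$. Different cycles are independent, so the probability is at most $2^{-um/6}$. Since
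\[
\sum_{u\geq1}\bigl((3m)^42^{-m/6}\bigr)^u=o(1),
\]
the orbit-counting lemma shows that there are $(1+o(1))\,6^{pq}/|\Gamma|$ orbits, uniformly in $p$ and $q$.

The remaining values of $p$ and $q$ account for at most $m\,6^{2m^2/9}$ matrices, which is negligible. Hence
\[
f(m)\sim\frac{1}{6^m\,m!}\sum_{p}\binom mp6^{p(m-p)}
=\frac{6^{m^2/4}}{6^m\,m!}\sum_{j\in\mathbb Z+m/2}\binom{m}{m/2+j}6^{-j^2}.
\]
For fixed $j$, the binomial coefficient is asymptotic to $2^m\sqrt{2/(\pi m)}$, and it never exceeds the central one. Dominated convergence, for each parity of $m$, and Stirling's formula complete the proof.
\end{proof}

Let $n=3m+r$ with $r\in\{0,1,2\}$. A skew lattice of order $n$ is \emph{standard} if it is an ordinal sum $\mathbf U\oplus\mathbf P\oplus\mathbf V$, where $|U|+|V|=r$ and $\mathbf P$ is a left- or right-handed primitive skew lattice with cosets of size three.

\begin{theorem}\label{main}
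Among the isomorphism types of skew lattices of order $n$, the proportion that are not standard is at most $6^{-n/6+o(n)}$. Consequently $s(n)\sim2\kappa_rf(m)$, and \eqref{formula} holds.
\end{theorem}

\begin{proof}
We organize the proof in four steps, with $n$ large.

1) \emph{The standard types.} The summand $\mathbf P$ consists of the two classes with at least three elements, so the type of the sum determines the types of all three summands. There is one skew lattice of order $1$. There are three of order $2$: the chain and two rectangular algebras. Thus $(\mathbf U,\mathbf V)$ can be chosen in $\kappa_0=1$, $\kappa_1=2$ or $\kappa_2=3+1+3=7$ ways, and there are exactly $2\kappa_rf(m)$ standard types. By Lemma \ref{primitive}, $f(m)=2^{\gamma n^2/4-O(n\log n)}$. By Proposition \ref{stability}, the types that are not concentrated number at most $2^{-\Omega(n^{5/3})}f(m)$, and we may disregard them.

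2) \emph{The shape of a concentrated skew lattice.} Let $(A,B)$ be a sharp pair witnessing that $\mathbf S$ is concentrated, and put $t=n-|A|-|B|$. Then $t<2n^{2/3}$ and
\[
(|A|-|B|)^2\leq n^2-4|A||B|\leq4n^{5/3}.
\]
So both $|A|$ and $|B|$ exceed $3t$. As both are multiples of $3$, we have $t=r+3j$ with $j\geq0$.

Every class other than $A$ and $B$ has at most $t$ elements, so any coset that it contains has size at most $t$. Proposition \ref{rigid} therefore gives the following.
\begin{itemize}
\item[(a)] $A$ is the only class covering $B$, and $B$ is the only class covered by $A$.
\item[(b)] $\omega(T,A)=1$ for all $T>A$, and $\omega(B,C)=1$ for all $C<B$.
\item[(c)] $\mathbf P=A\cup B$ is left- or right-handed, and so has one of $2f(m-j)$ types.
\end{itemize}

3) \emph{The case $j=0$.} Here $t\leq2$. A class $X$ incomparable with both $A$ and $B$ would give three further classes $X$, $X\vee A$ and $X\wedge B$. So by (a), each class outside $\mathbf P$ lies above $A$ or below $B$. Two incomparable classes above $A$ would have a third as their join, and dually. Hence $\mathbf S$ is a skew chain. By (b) and the transitivity of $\geq$, it is standard.

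4) \emph{The case $j\geq1$.} By (a) and (b), every covering pair other than $(A,B)$ that involves $A$ or $B$ is the ordinal sum of its two classes. Number the $t$ elements outside $\mathbf P$. By Proposition \ref{determined}, the type of $\mathbf S$ is determined by the type of $\mathbf P$ and the following data:
\begin{itemize}
\item the natural preorder on these $t$ elements together with one point for each of $A$ and $B$;
\item the meets and joins of the $\succeq$-comparable pairs among these $t$ elements, whose values again lie among them.
\end{itemize}
There are at most $2^{(t+2)^2}t^{2t^2}=2^{O(j^2\log n)}$ choices for the data. Lemma \ref{primitive} gives
\[
f(m-j)/f(m)=O\bigl(6^{-jm/2+j^2/4}(3m)^j\bigr),
\]
uniformly for $j\leq m/2$. Since $j<n^{2/3}$, the number of types arising in this case is at most
\[
f(m)\sum_{j\geq1}\Bigl(6^{-m/2}\,2^{O(n^{2/3}\log n)}\Bigr)^j=6^{-n/6+o(n)}f(m).\qedhere
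\]
\end{proof}

The bound on the exceptional proportion cannot be improved.

\begin{example}\label{pentagon}
Let $\mathbf W$ be standard of order $n-3$. Adjoin a least element $0$, a greatest element $1$, and an element $x$ with $x\wedge w=w\wedge x=0$ and $x\vee w=w\vee x=1$ for all $w\in W$. The result is a skew lattice whose lattice of classes contains a pentagon, so it is neither distributive nor cancellative. Its type determines that of $\mathbf W$. We thus obtain $2\kappa_rf(m-1)=6^{-n/6+o(n)}s(n)$ such types.
\end{example}

\begin{corollary}\label{almostdist}
The proportion of skew lattices of order $n$ that are not distributive is $6^{-n/6+o(n)}$, and so is the proportion that are not cancellative. The proportion that are strictly categorical tends to $1$ along the multiples of $3$, and to $0$ along the other integers.
\end{corollary}

\begin{proof}
For the first statement, by Theorem \ref{main} and Example \ref{pentagon}, it suffices to show that a standard skew lattice is distributive and cancellative. Its primitive subalgebras have both properties, by Theorem \ref{KLPthm}(ii). In a skew chain, a failure of cancellation involves at most two classes, so none can occur.

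A failure of distributivity involves at most three classes $A>B>C$. Each summand has at most two classes, so $\omega(A,B)=1$ or $\omega(B,C)=1$. Both sides of the equation in Theorem \ref{KLPthm}(i) equal $c\vee b\vee c$ in the first case, and $a\wedge b\wedge a$ in the second. Thus no such failure occurs either.

If $r=0$, standard skew lattices are primitive, hence strictly categorical. Let $r>0$. By the proof of Lemma \ref{primitive}, for almost all types each class of $\mathbf P$ has at least two cosets. If $v\in V$ and $b$ lies in the lower class of $\mathbf P$, then all images of $b$ in the upper class are midpoints of $v$ and $b$, so \eqref{strict} fails. The case $U\neq\emptyset$ is dual.
\end{proof}

\section{Order-closed and Paranormal Skew Lattices}
\label{paranormal}

In this section skew lattices may be infinite. Following \cite{KL}, a skew lattice is \emph{order-closed} if, for all classes $A>B$ and all $a,a'\in A$ and $b,b'\in B$,
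\begin{equation}\label{oc}
a>b,\quad a>b'\quad\text{and}\quad a'>b\quad\text{imply}\quad a'>b'.
\end{equation}
This condition is self-dual. A skew lattice is \emph{paranormal} if it satisfies both \eqref{strict} and \eqref{oc}. Each of these two conditions defines a variety (see \cite[Section 4]{KL} or \cite[Section 5.4]{Le20}).

A skew lattice is \emph{normal} if it satisfies $x\wedge y\wedge z\wedge w=x\wedge z\wedge y\wedge w$. Equivalently, each set $\set{x\mid x\leq a}$ is commutative \cite{Le92}, which means that it contains no two distinct $\DD$-related elements. \emph{Conormal} skew lattices are defined dually. Denote the two varieties by $\NN$ and $\NN^*$. Their members clearly satisfy \eqref{strict} and \eqref{oc}.

On any skew lattice, define
\[
x\mathrel{\nu}y\iff x\Drel y\text{ and }x,y\leq a\text{ for some }a,
\]
and define $\nu^*$ dually. Uniqueness of midpoints says precisely that $\nu\cap\nu^*$ is the identity relation.

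\begin{proposition}\label{nu}
If $\mathbf S$ is order-closed, then $\nu$ is a congruence and $\mathbf S/\nu$ is normal. Dually, $\nu^*$ is a congruence and $\mathbf S/\nu^*$ is conormal.
\end{proposition}

\begin{proof}
Let $b\Drel b'$ and $b,b'\leq a$. We first show that
\begin{equation}\label{raise}
u\succeq a\ \text{ and }\ u\geq b\quad\text{imply}\quad u\geq b'.
\end{equation}
The element $a\vee u\vee a$ lies in the class of $u$ and is above both $b$ and $b'$. If this is also the class of $b$, then $b=b'$. Otherwise \eqref{oc} applies, and \eqref{raise} follows.

If also $b'\Drel b''$ and $b',b''\leq a'$, then two uses of \eqref{raise} show that $b'\vee a\vee a'\vee b'$ is above both $b$ and $b''$. So $\nu$ is an equivalence.

Suppose next that $\mathbf S$ is left-handed, and let $x\in S$. Replacing $a$ by $x\vee a$, we may assume that $a\succeq x$. As $\DD$ is a congruence, we need only find a common upper bound for each of the four pairs of translates of $b$ and $b'$. By \eqref{LH},
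\[
x\wedge b,\ x\wedge b'\leq x\qquad\text{and}\qquad b\wedge x,\ b'\wedge x\leq a.
\]
Again by \eqref{LH},
\[
(a\vee x)\vee(b\vee x)=a\vee b\vee x=a\vee x=b\vee a\vee x=(b\vee x)\vee(a\vee x).
\]
Thus $a\vee x$ is an upper bound for $b\vee x$, and likewise for $b'\vee x$. Finally put $u=a\vee x\vee b$. Then $u\succeq a$ and $u\geq b$, so $u\geq b'$ by \eqref{raise}. Since $b\vee b'=b'$, we get $u=u\vee b'=a\vee x\vee b'$. By \eqref{LH}, $u$ is an upper bound for both $x\vee b$ and $x\vee b'$. Hence $\nu$ is a congruence. The right-handed case is the mirror image.

In general both factors of $\mathbf S$ are order-closed. Two elements are $\nu$-related in $\mathbf S$ iff their projections are $\nu$-related in both factors. Indeed, upper bounds in the two factors can be raised until they lie over the same element of $\mathbf S/\DD$, and they then form an upper bound in the fibered product. So $\nu$ is a congruence on $\mathbf S$.

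Now let $[y],[z]\leq[x]$ in $\mathbf S/\nu$, with $[y]\Drel[z]$. Since $\nu\subseteq\DD$, we have $y\Drel z$. The elements $x\wedge y\wedge x$ and $x\wedge z\wedge x$ are $\DD$-related and are both $\leq x$. Therefore $[y]=[x\wedge y\wedge x]=[x\wedge z\wedge x]=[z]$, and $\mathbf S/\nu$ is normal.
\end{proof}

\begin{theorem}\label{para}
For a skew lattice $\mathbf S$, the following are equivalent:
\begin{itemize}
\item[(i)] $\mathbf S$ is paranormal.
\item[(ii)] $\mathbf S$ is a subdirect product of a normal and a conormal skew lattice.
\item[(iii)] $\mathbf S$ belongs to the join $\NN\vee\NN^*$.
\end{itemize}
Moreover, every variety $\VV$ of paranormal skew lattices equals $(\VV\cap\NN)\vee(\VV\cap\NN^*)$.
\end{theorem}

\begin{proof}
Given (i), the congruences $\nu$ and $\nu^*$ of Proposition \ref{nu} meet trivially, by \eqref{strict}. So $\mathbf S$ is a subdirect product of $\mathbf S/\nu$ and $\mathbf S/\nu^*$, which gives (ii). Clearly (ii) implies (iii). Since the paranormal skew lattices form a variety containing $\NN$ and $\NN^*$, (iii) implies (i). For the last assertion, note that both quotients belong to every variety containing $\mathbf S$.
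\end{proof}

Let $\mathbf 3_L$ and $\mathbf 3_R$ be the left- and right-handed primitive skew lattices that have a two-element class above a singleton.

\begin{corollary}\label{paracor}
The variety of symmetric paranormal skew lattices is the join of the varieties of symmetric normal and symmetric conormal skew lattices. The same holds with ``distributive'', or with ``distributive and symmetric'', in place of ``symmetric''. The variety of distributive, symmetric, paranormal skew lattices is generated by $\mathbf 3_L$, $\mathbf 3_R$ and their duals. It is therefore the variety generated by the order-closed primitive skew lattices.
\end{corollary}

\begin{proof}
The first two statements are cases of Theorem \ref{para}. The variety of distributive, symmetric, normal skew lattices is generated by $\mathbf 3_L$ and $\mathbf 3_R$ \cite[Theorem 2.6.12]{Le20}. This fact and its dual give the third statement. The four generators are order-closed and primitive. Conversely, every order-closed primitive skew lattice is symmetric and paranormal, and it is distributive by Theorem \ref{KLPthm}(ii).
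\end{proof}

\section{From Order-closure to the Growth of Varieties}
\label{growth}

For a variety $\VV$ of skew lattices, let $N_\VV(n)$ be the number of its isomorphism types of order at most $n$. Call a nonempty set $\Sigma\subseteq\Sym_k$ \emph{admissible} if $\VV$ contains $\mathbf P_L(M)$ for every matrix $M$ over $\Sigma$, or contains $\mathbf P_R(M)$ for every such $M$. Let $\sigma_k$ be the largest size of an admissible subset of $\Sym_k$, with $\sigma_k=1$ if there is none. Put
\[
c(\VV)=\max_{k\geq1}\frac{\log\sigma_k}{4k^2}.
\]
The maximum exists because $\gamma_k\to0$. For the same reason, the possible values of $c(\VV)$ can accumulate only at $0$.

The next lemma is a matrix analogue of the theorem of Alekseev \cite{Al} and of Bollob\'as and Thomason \cite{BT} on hereditary classes of graphs. Its proof uses a many-valued form of the Sauer--Shelah lemma (cf.\ \cite{DSS}). We claim no novelty for either, and include the argument for completeness.

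\begin{lemma}\label{hered}
Let $\MM$ be a class of matrices over a finite set $\Omega$, closed under taking submatrices, and let $\sigma\geq1$ be an integer. Suppose that for each $(\sigma+1)$-subset $\Sigma$ of $\Omega$, some matrix over $\Sigma$ is not in $\MM$. Then for each $\varepsilon>0$ there is a $C$ such that, for all $p$ and $q$, at most $\sigma^{pq}2^{\varepsilon pq+C(p+q)}$ members of $\MM$ have size $p\times q$.
\end{lemma}

\begin{proof}
Put $w=2^{|\Omega|}$. Say that $F\subseteq\Omega^N$ \emph{shatters} $J\subseteq[N]$ if the restriction of $F$ to $J$ contains a product of $(\sigma+1)$-subsets of $\Omega$. If $F$ shatters no $d$-element set, then
\begin{equation}\label{sauer}
|F|\leq\sigma^N\sum_{i<d}\binom Niw^i.
\end{equation}
This is clear if $N=0$ or $d=0$. Otherwise let $F'$ be the restriction of $F$ to $[N-1]$. For each $(\sigma+1)$-set $\Sigma$, let $F_\Sigma$ consist of the words in $F'$ that extend into $F$ by every letter of $\Sigma$. Since $l\leq\sigma+\binom{l}{\sigma+1}$ for all $l\geq0$, we have $|F|\leq\sigma|F'|+\sum_\Sigma|F_\Sigma|$. No $F_\Sigma$ shatters a $(d-1)$-element set, so \eqref{sauer} follows by induction.

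Choose $\delta>0$ so small that $\sum_{i<\delta N}\binom Niw^i\leq2^{\varepsilon N}$ for all $N$. For each $(\sigma+1)$-set $\Sigma$, choose a matrix over $\Sigma$ that is not in $\MM$. After enlarging these matrices, we may assume that all have size $h\times h$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, there is an $H$ such that any set of at least $\delta H^2/w$ positions in an $H\times H$ array contains an $h\times h$ subarray.

Suppose that the $H\times H$ members of $\MM$ shattered a set of at least $\delta H^2$ positions. Then at least $\delta H^2/w$ of these positions would carry the same set $\Sigma$, and some member of $\MM$ would contain an excluded matrix. This is impossible, so by \eqref{sauer} there are at most $(\sigma2^\varepsilon)^{H^2}$ such members. Finally, any $p\times q$ matrix can be cut into $H\times H$ blocks with at most $H(p+q)$ positions left over. The lemma follows with $C=H\log|\Omega|$.
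\end{proof}

\begin{theorem}\label{speed}
For every variety $\VV$ of skew lattices,
\[
\log N_\VV(n)=(c(\VV)+o(1))\,n^2.
\]
Moreover, $c(\VV)=0$ if and only if all members of $\VV$ are order-closed. In that case $\log N_\VV(n)=O(n^{3/2}\log n)$.
\end{theorem}

\begin{proof}
Write $c=c(\VV)$.

1) \emph{The lower bound.} Suppose $c>0$, and let $k$ attain the maximum. Square matrices of size $p=\lfloor n/2k\rfloor$ over a largest admissible set give $\sigma_k^{p^2}$ members of $\VV$ on one set of at most $n$ elements. At most $n!$ of them have any one type.

2) \emph{The upper bound.} Fix $\varepsilon>0$. There is a $C$ such that, for all $k$, $p$ and $q$, at most
\[
2^{(4c+\varepsilon)k^2pq+C(p+q)}
\]
matrices $M$ of size $p\times q$ over $\Sym_k$ have $\mathbf P_L(M)\in\VV$, and likewise for $\mathbf P_R(M)$. This is trivial when $\gamma_k\leq\varepsilon$. For the finitely many other $k$ it follows from Lemma \ref{hered}.

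Now fix an outline and a covering pair $(A,B)$. Write $A=A_1\times A_2$ and $B=B_1\times B_2$, using the two factors. The outline determines these decompositions and the cosets of both factors. For a member of $\VV$, both factors of $A\cup B$ lie in $\VV$, and their partial orders determine that of $A\cup B$. Since $|A_1||B_1|+|A_2||B_2|\leq|A||B|+1$, there are at most
\[
2^{(4c+\varepsilon)(|A||B|+1)+2C(|A|+|B|)}
\]
choices for this order. Lemma \ref{sparse} and Corollary \ref{outline} give
\[
\log N_\VV(n)\leq(c+\varepsilon/4)n^2+O(n^{3/2}\log n).
\]

3) \emph{Order-closed varieties.} By \eqref{oc}, the partial order on a covering pair $(A,B)$ simply matches the blocks of the twin partition of $A$ with those of $B$. Given the outline, this leaves at most $n^{|A|}$ choices. Lemma \ref{sparse} and Corollary \ref{outline} give $\log N_\VV(n)=O(n^{3/2}\log n)$, and hence $c=0$.

4) \emph{All other varieties.} If \eqref{oc} fails in a member of $\VV$, it fails in one of its factors, say the left-handed one. Let $a,a',b,b'$ witness the failure. They lie in four distinct cosets, whose union is a subalgebra. Identify these cosets with one set $K$ by means of the bijections containing $a>b$, $a>b'$ and $a'>b$. The subalgebra becomes
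\[
\mathbf P_L\begin{pmatrix}\mathrm{id}&\mathrm{id}\\ \mathrm{id}&g\end{pmatrix}\qquad\text{with }g\neq\mathrm{id}.
\]

By \eqref{matrix}, maps on row indices, on column indices and on $K$ induce a homomorphism $\mathbf P_L(M)\to\mathbf P_L(M')$ whenever the map on $K$ intertwines corresponding entries. Restrict $K$ to a nontrivial orbit of $\langle g\rangle$. Then map this orbit onto $\mathbb Z/\ell$, for a suitable prime $\ell$, so that $g$ becomes translation by $1$. Letting $\mathbb Z/\ell$ act on itself by translations, we obtain $\mathbf P_L(E)\in\VV$ for $E=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$.

Let $\mathbf O_{p,q}$ be the algebra $\mathbf P_L(M)$ in which $M$ has size $p\times q$ and $K$ is a single point. Then $\mathbf O_{2,2}$ is a homomorphic image of $\mathbf P_L(E)$, and $\mathbf O_{p,q}$ embeds in a power of $\mathbf O_{2,2}$. So $\mathbf O_{p,q}\in\VV$. If a $p\times q$ matrix $M$ over $\mathbb Z/\ell$ has one entry $1$ and all others $0$, then $\mathbf P_L(M)$ embeds in $\mathbf P_L(E)\times\mathbf O_{p,q}$, and so lies in $\VV$.

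Given matrices $M$ and $M'$ of equal size over $\mathbb Z/\ell$, the matrix of pairs $(M_{ij},M'_{ij})$ over $(\mathbb Z/\ell)^2$ gives a subalgebra of $\mathbf P_L(M)\times\mathbf P_L(M')$. Addition of coordinates maps this subalgebra onto $\mathbf P_L(M+M')$. It follows that $\mathbf P_L(M)\in\VV$ for every matrix $M$ over $\mathbb Z/\ell$. Hence $\sigma_\ell\geq\ell$ and $c>0$.
\end{proof}

Theorems \ref{para} and \ref{speed} together identify the join $\NN\vee\NN^*$ by its rate of growth.

\begin{corollary}
A variety $\VV$ of strictly categorical skew lattices has $2^{o(n^2)}$ isomorphism types of order at most $n$ if and only if $\VV\subseteq\NN\vee\NN^*$.
\end{corollary}

\end{document}
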